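# Mutual arc presentations from Heegaard surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bode and Hsueh proved that every canonically fibered link in $S^3$ has a mutual arc presentation, and is therefore the binding of a braided open book. We give a short, elementary proof. Two opposite pages form a standard Heegaard surface. Apart from finitely many discs, this surface lies in three pages of an unbook whose binding it contains, so it suffices to slide the link off those discs. With Waldhausen's theorem, the same argument applies to every fibered link, which proves conjectures of Bode–Hsueh, Bode, and Montesinos–Morton. With the Reidemeister–Singer theorem, it applies to any two open books on a closed oriented 3-manifold.

## 1. Introduction

### Definitions

An *open book* $(B,\theta)$ on a closed connected oriented 3-manifold $M$ consists of a nonempty oriented link $B$, the *binding*, and a fibration $\theta\colon M\setminus B\to\mathbb R/2\pi\mathbb Z$. Near $B$, the map $\theta$ is the angular coordinate of a tubular neighborhood, increasing by the right-hand rule. The *pages* are the surfaces $S_t=B\cup\theta^{-1}(t)$.

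The *unbook* on $S^3=\mathbb R^3\cup\{\infty\}$ has binding $U=(x\text{-axis})\cup\{\infty\}$, and its pages are the half-planes bounded by $U$. A link in $S^3$ is *fibered* if it is the binding of an open book. It is *canonically fibered* if, in addition, a page is obtained from some diagram by Seifert's algorithm.

Following [BH], two open books with bindings $B_1,B_2$

* form a **mutual arc presentation** if $B_1\cap B_2$ is finite and meets every component of both bindings, each arc of $B_1\setminus B_2$ lies in a page of the second book, and each arc of $B_2\setminus B_1$ lies in a page of the first;
* are **mutually braided** if the bindings are disjoint and each is positively transverse to the pages of the other book.

An open book on $S^3$ is **braided** if, after an isotopy, it and the unbook are mutually braided. This is the generalized exchangeability of Morton and Rampichini [MR].

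Arc presentations have corners, so we allow piecewise linear (PL) surfaces and isotopies. The statements about braiding hold in the smooth category.

### Previous results

Bode [B] proved that an open book on $S^3$ is braided if its binding has braid index at most three. Bode and Hsueh introduced mutual arc presentations. They proved that every canonically fibered link has one with the unbook, and deduced that its open book is braided [BH, Theorem 1.3 and Proposition 1.2]. They state the extensions to all fibered links as Conjectures C and B, the latter due to Bode.

Theirs is the only proof of this theorem that I know. It surrounds the diagram by a 4-valent graph with three kinds of edges, and obtains an unknot from a non-crossing Euler circuit of that graph. Each kind of edge is then moved into pages by a separate isotopy, with a pictorial analysis at the twisted bands to avoid creating full twists. The resulting unknot lies in at most five pages.

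### What is new

The first result is a simpler proof of their theorem, with a smaller page count.

**Theorem 1.** *Let $L\subset S^3$ be a canonically fibered link.*

*(a) After an isotopy, the open book of $L$ and the unbook form a mutual arc presentation. In it, $U$ lies in two pages of the open book of $L$, and $L$ lies in three pages of the unbook.*

*(b) The open book of $L$ is braided.*

The proof has no case analysis and never looks at the signs of the crossings of the diagram. It uses only basic facts about regular neighborhoods and trivial handles, and no result of [BH]. Part (a) is proved in Section 2 and part (b) in Section 3.

The diagram enters in just one lemma. Replacing that lemma by classical theorems on Heegaard splittings gives two new results, proved in Section 4.

**Theorem 2.** *The conclusions of Theorem 1 hold for every fibered link in $S^3$.*

**Theorem 3.** *Any two open books on a closed connected oriented 3-manifold can be isotoped to form a mutual arc presentation, with each binding in three pages of the other book. They can also be isotoped to be mutually braided.*

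Theorem 2 proves Conjectures B and C of [BH]. Bode [B] showed that the binding of a braided open book has the following property, so we also obtain the conjecture of Montesinos and Morton [MM], which is Conjecture A of [BH].

**Corollary 4.** *For every fibered link $L\subset S^3$ there is a simple branched cover $\pi\colon S^3\to S^3$ whose branch link has braid axes $U_1,U_2$ such that $\pi^{-1}(U_1)=L$ and $\pi^{-1}(U_2)$ is the unknot.*

Montesinos and Morton proved this for plumbings of Hopf bands. They observed that the general statement implies Harer's conjecture, which Giroux and Goodman [GG] later proved using contact geometry.

**Credit.** The Heegaard surface of an open book is classical, and Lemma 5 is a form of the familiar fact that canonical Seifert surfaces are free. Three-page presentations of links were studied by Dynnikov [D], and our model surface is related to the flat plumbing baskets of Furihata, Hirasawa and Kobayashi [FHK]. The passage from arc presentations to braids is classical [C]. Its mutual version is due to Bode and Hsueh, and Lemma 6 reproves the case that we need.

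## 2. The mutual arc presentation

A *Heegaard surface* is a surface that splits a closed 3-manifold into two handlebodies. A properly embedded arc in one of the handlebodies is *trivial* if it cobounds a disc in that handlebody with an arc of the surface. A *stabilization* adds a tube along a trivial arc. Shrinking the tube along the disc turns it into a small arch that can be slid anywhere, and the result is unique up to isotopy [S, §3]. A surface in $S^3$ is *standard* if it is obtained from the boundary of a ball by stabilizations. Thus there is one standard surface of each genus, up to isotopy.

### Step 1. A model of the standard surface

Call $\{z=0\}\cup\{\infty\}$ the *floor* and $\{y=0,\ z\ge 0\}\cup\{\infty\}$ the *wall*. The floor is the union of two pages of the unbook, and the wall is a third page.

Stand $g$ solid arches on the floor, with their front faces in the wall. Explicitly, for $i=1,\dots,g$ put

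$$
A_i=\{(x,0,z): z\ge 0,\ 1\le\max(|x-5i|,z)\le 2\},
$$

$$
T_i=\{(x,y,z):(x,0,z)\in A_i,\ 0\le y\le 1\}.
$$

Let $\Sigma_g$ be the boundary in $S^3$ of $\{z\le 0\}\cup T_1\cup\dots\cup T_g$. This is the standard surface of genus $g$, and it contains $U$.

The arch $T_i$ is a bent square prism with both ends on the floor. One of its four long faces is $A_i$, which lies in the wall. The other three long faces form a closed disc $E_i$, the product of three sides of a square with an interval. These discs are disjoint. Writing $E=E_1\cup\dots\cup E_g$, we have

$$
U\subset\Sigma_g,\qquad \Sigma_g\setminus E\ \subset\ \text{floor}\cup\text{wall}. \tag{1}
$$

### Step 2. Two opposite pages form a standard surface

Write $N(\cdot)$ for a regular neighborhood. In any open book, the closed surface

$$
\Sigma=S_{-\pi/2}\cup S_{\pi/2}
$$

contains the binding and bounds a thickened page on each side. It is therefore a Heegaard surface, isotopic to $\partial N(S_0)$.

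**Lemma 5.** *If $S$ is a connected surface obtained by Seifert's algorithm, then $\partial N(S)$ is standard.*

*Proof.* Draw the Seifert circles in the projection sphere $P$, together with a short arc in $P$ joining two circles at each crossing. Cap the circles by the Seifert discs, whose interiors miss $P$. Let $K$ be the union of the discs and the arcs. The surface $S$ is obtained from $K$ by widening each arc to a half-twisted band, so $N(S)$ is isotopic to $N(K)$.

Choose arcs that connect all the discs in the pattern of a tree, and let $K_0$ be the union of the discs and these arcs. Then $N(K_0)$ is a ball. Add the remaining arcs one at a time, writing $K_j=K_{j-1}\cup e_j$.

The graph $K_{j-1}\cap P$ is connected, so its complementary regions in $P$ are discs. Hence $P$ meets the exterior of a thin $N(K_{j-1})$ in properly embedded discs. The part of $e_j$ in this exterior is a properly embedded arc in one of those discs. It cuts off a subdisc, and so it is trivial. Thus $\partial N(K_j)$ is a stabilization of $\partial N(K_{j-1})$, and the lemma follows by induction. ∎

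### Step 3. Slide the link off the discs

*Proof of Theorem 1(a).* By Lemma 5, we can isotope the open book of $L$ so that $\Sigma=\Sigma_g$ for some $g$. Both $L$ and $U$ now lie on $\Sigma$.

Every isotopy of $\Sigma$ extends across a collar to an isotopy of $S^3$ preserving $\Sigma$. We apply such isotopies to the open book of $L$, keeping the unbook and $E$ fixed. Throughout, $\Sigma$ remains the union of two pages of the open book of $L$.

Choose a small disc in the interior of each $E_i$ that misses $L$, and expand it onto $E_i$ by an isotopy supported near $E_i$. This carries $L$ off $E$. The surface $\Sigma\setminus E$ is connected and contains an arc of $U$. Within this surface, drag a small arc of each component of $L$ across $U$, and make $L$ transverse to $U$. Now $L\cap U$ is finite and meets every component.

Each arc of $U\setminus L$ is a connected subset of $\Sigma\setminus L$, so it lies in one of the two pages $S_{\pm\pi/2}$. By (1), each arc of $L\setminus U$ is a connected subset of $(\text{floor}\cup\text{wall})\setminus U$, so it lies in one of three pages of the unbook. ∎

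## 3. From arcs to braids

To braid the two books, we turn each intersection of their bindings into a positive crossing.

**Lemma 6.** *Let $(B_1,\theta_1)$ and $(B_2,\theta_2)$ form a mutual arc presentation. Suppose that both bindings lie on a surface $\Sigma$ and cross transversely in it. Suppose also that, near each point of $B_1\cap B_2$ and for each of the two books, $\Sigma$ coincides with the union of two pages. Then the books can be isotoped to be mutually braided.*

*Proof.* At each intersection point, choose positively oriented local coordinates $(a,b,c)$ in which $\Sigma=\{c=0\}$ and $B_1,B_2$ are the positively directed $a$- and $b$-axes. Separate the strands so that $B_1$ passes above $B_2$. Call the resulting ordered oriented link $\Lambda$. Up to isotopy, it can be obtained in either of two ways.

* Fix $B_2$ and raise $B_1$. The raised strand passes the $b$-axis through the directions $-a,+c,+a$, in that order.
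* Fix $B_1$ and lower $B_2$. The lowered strand passes the $a$-axis through the directions $-b,-c,+b$, in that order.

In both cases the moved strand follows part of a positive meridian of the fixed binding.

Consider the first way, using cylindrical coordinates about $B_2$ with angle $\theta_2$. Near an intersection point, $\Sigma$ consists of two half-planes of constant angle. The link $B_1$ arrives in one and leaves in the other. After an isotopy within these half-planes, it does so along radii. Raising $B_1$ then amounts to replacing its corner by a small circular arc about $B_2$, and we have just seen that $\theta_2$ increases along this arc.

Elsewhere $\theta_2$ is locally constant along $B_1$. Every component of $B_1$ meets $B_2$. Hence $\theta_2$ is nondecreasing and nonconstant on every component of the raised link. We can round the corners while keeping this property.

Parametrize a component by $t\in\mathbb R/\mathbb Z$ and lift its angle to a function $f\colon\mathbb R\to\mathbb R$. Then $f'\ge 0$ and $f(t+1)=f(t)+2\pi n$ with $n\ge 1$. Choose a vector field $X$ on the complement of $B_2$ with $d\theta_2(X)=1$, and flow the point with parameter $t$ for time $\varepsilon(2\pi nt-f(t))$. For small $\varepsilon>0$ this is an isotopy in the complement of $B_2$. The new angle is

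$$
(1-\varepsilon)f(t)+2\pi\varepsilon nt,
$$

which has positive derivative.

Thus $\Lambda$ is isotopic to $(B_1',B_2)$, where $B_1'$ is positively transverse to the pages of the second book. The second way shows likewise that $\Lambda$ is isotopic to $(B_1,B_2')$, where $B_2'$ is positively transverse to the pages of the first book.

Each construction can be performed in a smooth model of the book held fixed. Smooth links that are PL isotopic are smoothly isotopic, so there is a smooth ambient isotopy carrying $(B_1,B_2')$ to $(B_1',B_2)$. Apply it to the first book. Its binding becomes $B_1'$, and $B_2$ is positively transverse to its new pages. The books are now mutually braided. ∎

*Proof of Theorem 1(b).* We check that the presentation from Section 2 satisfies the local hypothesis of Lemma 6. The whole of $\Sigma$ is the union of two pages of the open book of $L$. The points of $L\cap U$ lie in $U\setminus E$. Near such a point, $\Sigma$ is either the floor or, at the foot of an arch, the union of the wall and the half-floor $\{z=0,\ y\le0\}$. In either case it is the union of two pages of the unbook. ∎

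This completes the proof of the theorem of Bode and Hsueh.

## 4. Arbitrary open books

The extensions use two classical theorems, neither of which was needed above. See [S] for an exposition.

**Waldhausen's theorem** [W]. *Every Heegaard surface of $S^3$ is standard.*

**The Reidemeister–Singer theorem** [R, Si]. *Any two Heegaard surfaces of a closed connected oriented 3-manifold become isotopic after finitely many stabilizations of each.*

*Proof of Theorem 2.* We used the canonical hypothesis only to show that the Heegaard surface $S_{-\pi/2}\cup S_{\pi/2}$ is standard. By Waldhausen's theorem, this holds for every open book on $S^3$. ∎

*Proof of Theorem 3.* Near a point of its binding, every open book looks like the unbook, with two opposite pages as the floor. We can therefore stabilize its Heegaard surface any number of times by erecting small arches there, exactly as in Step 1.

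For the book with binding $B_j$, where $j=1,2$, this gives a surface $\Sigma^{(j)}\supset B_j$ and a union $E^{(j)}\subset\Sigma^{(j)}$ of disjoint closed discs, with these properties:

* $\Sigma^{(j)}\setminus E^{(j)}$ lies in three pages of that book;
* $B_j\cap E^{(j)}$ is finite, and near every other point of $B_j$ the surface $\Sigma^{(j)}$ is the union of two pages.

By the Reidemeister–Singer theorem and uniqueness of stabilization, we can choose the numbers of arches and isotope one book so that $\Sigma^{(1)}=\Sigma^{(2)}=:\Sigma$. As before, any isotopy of $\Sigma$ can be applied to either book. We let it carry along the discs belonging to that book.

First shrink and move the discs of $E^{(1)}$ so that they miss $E^{(2)}$. Choose disjoint neighborhoods $N_j\subset\Sigma$ of the sets $E^{(j)}$. By an isotopy supported in $N_1$, applied to the first book, shrink $E^{(1)}$ until it misses $B_2$. By an isotopy supported in $N_2$, applied to the second book, shrink $E^{(2)}$ until it misses $B_1$. The second isotopy changes nothing in $N_1$, so

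$$
B_2\cap E^{(1)}=\varnothing=B_1\cap E^{(2)}. \tag{2}
$$

The surface $\Sigma\setminus(E^{(1)}\cup E^{(2)})$ is connected and contains an arc of every binding component. By an isotopy supported in it, make each component of $B_1$ cross each component of $B_2$, with all intersections transverse in $\Sigma$. This preserves (2).

By (2), each binding lies in three pages of the other book. The books therefore form a mutual arc presentation. All intersection points lie outside both families of discs, so Lemma 6 applies and gives the mutual braiding. ∎

**Remark.** Bode and Hsueh also prove a version for connected canonical Seifert surfaces $S$ that need not be fibers [BH, Lemma 3.1]. There the pages are the parallel copies of $S$, all with boundary $\partial S$, that fill a lens-shaped thickening of $S$. Section 2 proves this version too: take $\Sigma$ to be the union of the two outermost pages. By Waldhausen's theorem, it holds for every connected Seifert surface whose exterior is a handlebody.
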